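\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\prism}{\boldsymbol{\Delta}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
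\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title[Perfectoid splitting of smooth projective schemes]{Perfectoid Splitting of Smooth Projective Schemes via Approximate Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth projective scheme of relative dimension at most $p-2$ over $W(k)$ is perfectoid split, with no condition on its canonical bundle, and that this bound is optimal. In relative dimension $p-1$ all such schemes are lim-perfectoid split, but some are not perfectoid split. The main step approximates the absolute perfectoidization of the structure sheaf by a single perfectoid cover.
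\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Perfectoid rings \cite{Sch12} provide a substitute for the Frobenius morphism in mixed characteristic. The limit of all perfectoid algebras over a ring $R$ is its \emph{absolute perfectoidization} $R_{\perfd}$ \cite{BS22,BMP24}, which is in general a complex. Accordingly, $F$-purity has two analogues: one can ask that $R$ be pure in a single perfectoid ring, or only in $R_{\perfd}$. Bhatt--Ma--Patakfalvi--Schwede--Tucker--Waldron--Witaszek \cite{BMP24} introduced both and proved that they agree for local complete intersections.

Ishizuka--Yoshikawa \cite{IY26a} constructed the sheaf version $\cO_{\widehat X,\perfd}$, which also arises from Bhatt's perfectization \cite{Bha25}, with a view to a global theory parallel to that of Frobenius split varieties. The basic notions of that theory are the following \cite{IY26b,Bha25}. A projective scheme $X$ over a $p$-adic discrete valuation ring is \emph{perfectoid split} if $\cO_X\to g_*\cO_Y$ splits for some affine morphism $g\colon Y\to X$ such that the $p$-adic completion $\widehat Y$ is perfectoid. It is \emph{lim-perfectoid split} if $\cO_{\widehat X}\to\cO_{\widehat X,\perfd}$ splits. The first condition implies the second. Two questions come first: which schemes satisfy these conditions, and are the conditions equivalent?

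A normal projective Frobenius split variety is of log Calabi--Yau type \cite{SS10}, and the search for examples has followed this analogy. Over the Witt vectors, lifts of elliptic curves and canonical lifts of ordinary abelian varieties are perfectoid split \cite{IY26b}. So are smooth Calabi--Yau hypersurfaces when $p$ exceeds the relative dimension and does not divide the degree \cite{Yos26}. Most recently, Ishizuka--Waldron--Yoshikawa \cite{IWY26} proved lim-perfectoid splitting for lifts of weak del Pezzo surfaces and for certain lifts of K3 surfaces. The two conditions are known to agree for certain Calabi--Yau and Fano complete intersections \cite[Theorem~A]{IY26b}.

We show that in large residue characteristic the canonical bundle plays no role. Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field $k$ and absolute ramification index $e$. Let $C$ be the completed algebraic closure of its fraction field. We call a smooth $V$-scheme $X$ \emph{liftable} if the $p$-adic completion of $X_{\cO_C}$ has a flat lift to $A_{\inf}/\xi^2$. This holds for all $X$ when $e=1$, and for all products of curves when $e$ is arbitrary.

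\begin{theoremA}[Theorem~\ref{Splitting}]\label{MainSplitting}
Let $X$ be a liftable smooth projective $V$-scheme of relative dimension $d\geq1$.
\begin{enumerate}
\item If $ed\leq p-2$, then $X$ is perfectoid split.
\item If $ed\leq p-1$, then $X$ is lim-perfectoid split.
\end{enumerate}
\end{theoremA}

Thus every smooth projective variety over a number field, even one of general type, has a model that is perfectoid split at all but finitely many primes. Every projective lift of a K3 surface to $W(k)$ is perfectoid split for $p\geq5$ and lim-perfectoid split for $p\geq3$. It also follows that perfectoid splitting does not imply perfectoid purity of the section ring (Remark~\ref{NoConverse}).

Special varieties can be split outside these ranges, as the examples above show. Our second result is that, as uniform bounds, both are optimal for every $p$ and $e$.

\begin{theoremA}[Theorem~\ref{Curves}]\label{MainCurves}
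Let $X$ be a product of $d\geq1$ smooth projective curves of genus at least two over $V$.
\begin{enumerate}
\item $X$ is perfectoid split if and only if $ed\leq p-2$.
\item $X$ is lim-perfectoid split if and only if $ed\leq p-1$.
\end{enumerate}
\end{theoremA}

In particular, for every $p$ the two conditions differ on smooth projective $\Z_p$-schemes. For instance, a smooth projective curve of genus two over $\Z_2$ is lim-perfectoid split and is not perfectoid split.

Theorem~\ref{MainSplitting}(2) is a short deduction from the work of Bhatt--Morrow--Scholze \cite{BMS18} and a decomposition of Deligne--Illusie type due to Min \cite{Min21}. The difficulty in (1) is to pass from the complex $\cO_{\widehat X,\perfd}$ to an actual cover. By \cite[Corollary~4.20]{IY26a}, this complex is a limit over all perfectoid formal schemes that are affine over $\widehat X$. We prove that a single one detects its cohomology up to an arbitrarily small power of $p$. Here $H^i_p$ denotes cohomology with support in the special fiber.

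\begin{theoremA}[Theorem~\ref{Approximation}]\label{MainApproximation}
Let $X$ be a smooth projective $\cO_C$-scheme of relative dimension $d$, let $E$ be a line bundle on $X$, and let $\varepsilon\in\Z[1/p]_{>0}$. Then there is an affine morphism $Y\to X$ such that $\widehat Y$ is perfectoid and the kernel of
\[
H^i_p(\widehat X,E\otimes\cO_{\widehat X,\perfd})\to H^i_p(Y,E)
\]
is killed by $p^{\varepsilon}$ for all $i\leq d+1$.
\end{theoremA}

No relation between $d$ and $p$ is needed here. The target vanishes for $i>d+1$, and the statement fails for $\varepsilon=0$ (Remark~\ref{EpsilonNeeded}).

The cover is built by repeatedly adjoining \emph{approximate roots}, that is, solutions of $y^q=s+pz$, where $q$ is a large power of $p$ and $s$ is a section of the $q$-th power of a sufficiently ample line bundle. Equations of this shape are used for rings in \cite[Lemma~3.21]{IY26a}. What is new is the control of global cohomology. On perfectoid test rings the solutions form a torsor under an ample vector bundle, whose class is killed by $p^{1/q}$. We compactify this torsor. The part of its perfectoidization with at most a simple pole at infinity retracts onto the base up to $p^{1/q}$, and the rest is so negative that it has no cohomology in the relevant degrees. Letting $q$ grow makes the total loss small.

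For Theorem~\ref{MainCurves} we use that Frobenius kills the inertia of the Hodge--Tate stack of \cite{BL22}. This makes the fundamental class of $X$ highly divisible on perfectoid covers. When $ed=p-1$ it is divisible by every element of smaller valuation than a uniformizer, and a finite generation argument shows that on a cover affine over $X$ it is divisible by the uniformizer itself.

\subsection*{Structure of this paper}
Section~\ref{SectionPreliminaries} fixes notation and collects facts on perfectoidization and splitting. Section~\ref{SectionApproximation} constructs the cover of Theorem~\ref{MainApproximation}. We deduce Theorem~\ref{MainSplitting} in Section~\ref{SectionSplitting} and prove Theorem~\ref{MainCurves} in Section~\ref{SectionCurves}.

\section{Preliminaries}\label{SectionPreliminaries}

\subsection{Notation and terminology}

\subsubsection{Base rings}
\begin{enumerate}
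\item We keep $V$, $k$, $e$ and $C$ from the introduction. We write $\pi$ for a uniformizer of $V$ and $K$ for its fraction field.
\item The valuation $v$ of $C$ satisfies $v(p)=1$, so that $v(\pi)=1/e$. The maximal ideal of $\cO_C$ is $\m$ and its residue field is $\overline k$.
\item We fix compatible roots $p^{1/p^n}\in\cO_C$. They define an element $t\in\cO_C^\flat$, and $\xi=p-[t]$ generates the kernel of $A_{\inf}=W(\cO_C^\flat)\to\cO_C$.
\end{enumerate}

\subsubsection{Complexes}
\begin{enumerate}
\item Limits and colimits of complexes are taken in derived $\infty$-categories. For a complex $M$, the symbol $M/p$ denotes the cone of multiplication by $p$.
\item We put $R\Gamma_p(M)=\colim_n(M/p^n)[-1]$ and write $H^i_p(M)$ for its cohomology. This functor commutes with colimits and inverts maps that are isomorphisms modulo $p$. If $M/p\in\cD^{\geq d}$, then $H^i_p(M)=0$ for $i\leq d$.
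\item We abbreviate $H^i_p(R\Gamma(Z,-))$ to $H^i_p(Z,-)$.
\end{enumerate}

\subsubsection{Schemes}
\begin{enumerate}
\item The $p$-adic completion of a scheme $Z$ is $\widehat Z$, and $\overline Z=Z\otimes\F_p$. The letter $F$ denotes the absolute Frobenius.
\item Relative dimensions are pure, and curves have geometrically connected fibers. The relative canonical bundle is $\omega$.
\item We omit pullbacks of line bundles from the notation. For a line bundle $M$ on $Z$ and a morphism $\Spec S\to Z$, we write $M_S$ for the resulting $S$-module. We call $M$ \emph{anti-ample} if $M^{-1}$ is ample.
\end{enumerate}

\subsection{Absolute perfectoidization}

For a ring $B$, the complex $B_{\perfd}$ is the limit of all perfectoid $B$-algebras. For a quasi-compact separated scheme $Z$, the complex of sheaves $\cO_{\widehat Z,\perfd}$ has derived sections $B_{\perfd}$ on the completion of an affine open $\Spec B$ \cite[Corollary~4.11]{IY26a}. We use the following standard facts.

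\begin{proposition}\label{Facts}
Let $S$ be a perfectoid $\cO_C$-algebra and let $B$ be an $S$-algebra.
\begin{enumerate}
\item $B_{\perfd}$ is the reduction modulo $\xi$ of the $(p,\xi)$-completed colimit, along Frobenius, of the prismatic cohomology of $B$ relative to $W(S^\flat)$. Modulo $p$, its formation commutes with filtered colimits in $B$ and with derived base change in $S$. In characteristic $p$ it is the usual perfection \cite[\S8]{BS22}.
\item If Frobenius is surjective on $B/pB$, then $B_{\perfd}$ is the initial perfectoid $B$-algebra, and $B\to B_{\perfd}/p^nB_{\perfd}$ is surjective for all $n$ \textup{(}\cite[Remark~4.22]{BMS19} and \cite[Corollary~7.3, Theorem~7.4]{BS22}\textup{)}.
\item The ring $S_{\tf}=S/S[p^\infty]$ is perfectoid, and $S$ is the fiber product of $S_{\tf}$ and $(S/pS)_{\red}$ over $(S_{\tf}/pS_{\tf})_{\red}$. For every power $q$ of $p$, the $q$-th power map $S/p^{1/q}S\to S/pS$ is bijective \cite[\S2.1]{CS24}.
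\end{enumerate}
\end{proposition}

The next two lemmas allow us to use only $p$-torsion-free test rings.

\begin{lemma}[{cf.~\cite[Appendix~A]{MSTWW22}}]\label{TorsionFree}
Let $B$ be a $p$-torsion-free $\cO_C$-algebra such that Frobenius is surjective on $B/pB$. Then $S=B_{\perfd}$ is $p$-torsion-free.
\end{lemma}

\begin{proof}
By Proposition~\ref{Facts}(3), it is enough to show that every prime $\mathfrak P$ of $S$ containing $p$ comes from $S_{\tf}$. Let $\mathfrak p$ be its contraction to $B$, and let $\mathfrak q\subseteq\mathfrak p$ be a minimal prime. Then $p\notin\mathfrak q$. Choose a valuation ring with algebraically closed fraction field that dominates $(B/\mathfrak q)_{\mathfrak p}$. Its $p$-adic completion is a $p$-torsion-free perfectoid valuation ring, and so receives a map from $S_{\tf}$. The center of this valuation ring on $S$ contains $p$ and lies over $\mathfrak p$. It equals $\mathfrak P$, because $B\to S/pS$ is surjective.
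\end{proof}

For a $p$-torsion-free $\cO_C$-algebra $R$, let $\cP(R)$ be the category of $p$-torsion-free perfectoid $R$-algebras.

\begin{lemma}[{cf.~\cite[Proposition~8.5]{BS22}, \cite[Proposition~3.22]{IY26a}}]\label{CechNerve}
There is a cosimplicial object $S^\bullet$ of $\cP(R)$ such that
\[
\lim_{S\in\cP(R)}G(S)\cong\lim_{[n]\in\Delta}G(S^n)
\]
for every functor $G\colon\cP(R)\to\cD(\Z)$. Moreover, $R_{\perfd}\cong\lim_{S\in\cP(R)}S$.
\end{lemma}

\begin{proof}
The algebra $R[y_x,z_x\mid x\in R]/(y_x^p-x-pz_x)$ is free as an $R$-module. Iterating this construction countably often gives a flat $R$-algebra $R'$ with surjective Frobenius modulo $p$, which maps to every perfectoid $R$-algebra. Let $S^n$ be the perfectoidization of the $(n+1)$-fold tensor power of $R'$ over $R$. It lies in $\cP(R)$ by Lemma~\ref{TorsionFree}. For any perfectoid $R$-algebra $S$, the simplicial set $\Hom_R(S^\bullet,S)=\Hom_R(R',S)^{\bullet+1}$ is contractible, since $\Hom_R(R',S)$ is nonempty. Hence $S^\bullet$ computes limits both over $\cP(R)$ and over the category of all perfectoid $R$-algebras.
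\end{proof}

\subsection{Perfectoid splitting}

\begin{definition}[\cite{IY26b,IWY26}]
Let $X$ be a flat projective $V$-scheme.
\begin{enumerate}
\item $X$ is \emph{perfectoid split} if there is an affine morphism of schemes $g\colon Y\to X$ such that $\widehat Y$ is a perfectoid formal scheme and $\cO_X\to g_*\cO_Y$ has an $\cO_X$-linear retraction.
\item $X$ is \emph{lim-perfectoid split} if $\cO_{\widehat X}\to\cO_{\widehat X,\perfd}$ has a retraction in the derived category of $\cO_{\widehat X}$-modules.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite{IY26b} the maps are only required to be filtered colimits of split maps, and in \cite{IWY26} the retraction in (1) is required after completion. Our theorems hold with each of these conventions. The positive results produce retractions. The negative results show that the induced map on $H^d(X_k,\omega)$ is not injective, which rules out every version.
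\end{remark}

\begin{lemma}[{cf.~\cite[Theorem~2.6]{IWY26}}]\label{Duality}
Let $X$ be a smooth projective $V$-scheme of relative dimension $d$, and let $\cO_X\to\cG$ be a map of quasi-coherent sheaves. If $H^{d+1}_p(X,\omega)\to H^{d+1}_p(X,\omega\otimes\cG)$ is injective, then $\cO_X\to\cG$ has a retraction.
\end{lemma}

\begin{proof}
Since $V$ is complete, $V\cong R\Hom_V(K/V,K/V)$. Together with Grothendieck duality, this gives a natural isomorphism
\[
\Hom_X(\cG,\cO_X)\cong\Hom_V\bigl(H^{d+1}_p(X,\omega\otimes\cG),K/V\bigr).
\]
As $K/V$ is injective, $\Hom_X(\cG,\cO_X)\to\Hom_X(\cO_X,\cO_X)$ is surjective.
\end{proof}

\section{Approximation of absolute perfectoidization}\label{SectionApproximation}

\subsection{Perfectoidization of smooth schemes modulo \texorpdfstring{$p$}{p}}

All vanishing statements in this section come from the following form of the Hodge--Tate comparison.

\begin{lemma}\label{Filtration}
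Let $S$ be a $p$-torsion-free perfectoid $\cO_C$-algebra, let $Z$ be a quasi-compact separated smooth $S$-scheme, and let $\cQ$ be a flat quasi-coherent sheaf on $\overline Z$. Then $\cO_{\widehat Z,\perfd}/p$ has quasi-coherent cohomology, and
\[
R\Gamma(\overline Z,\cQ\otimes\cO_{\widehat Z,\perfd}/p)\cong\colim_{j\geq0}\Phi_j,
\]
where $\Phi_j$ has a finite filtration whose graded pieces are of the form
\[
R\Gamma\bigl(\overline Z,F^{j*}\cQ\otimes\Omega^a_{\overline Z/(S/p)}\bigr)[-a],\qquad a\geq0.
\]
The colimit and the filtrations are functorial in $(S,Z,\cQ)$.
\end{lemma}

\begin{proof}
Let $\prism$ be the prismatic complex of $\widehat Z$ relative to $W(S^\flat)$, regarded as a sheaf of $\mathbb E_\infty$-rings. By Proposition~\ref{Facts}(1), $\cO_{\widehat Z,\perfd}/p$ is the colimit of
\[
\prism/(p,t)\xrightarrow{\varphi}\prism/(p,t^p)\xrightarrow{\varphi}\prism/(p,t^{p^2})\xrightarrow{\varphi}\cdots.
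\]
The Hodge--Tate comparison \cite[Theorem~6.3]{BS22} says that the first term is an $\cO_{\overline Z}$-algebra with cohomology sheaves $\Omega^a_{\overline Z/(S/p)}$. Here the Breuil--Kisin twists are trivialized by $\xi$. We regard the whole sequence as one of $\cO_{\overline Z}$-algebras.

The $t$-adic filtration of $\prism/(p,t^{p^j})$ has $p^j$ graded pieces, each isomorphic to $\prism/(p,t)$. Since $\varphi$ lifts Frobenius, a local section $h$ of $\cO_{\overline Z}$ acts on the cohomology sheaves of these pieces as $h^{p^j}$. Refining by the canonical filtration, we obtain a finite filtration of $\prism/(p,t^{p^j})$ with graded pieces $F^j_*\Omega^a_{\overline Z/(S/p)}[-a]$. Now tensor with $\cQ$, use the projection formula, and take cohomology. Every step is functorial, because $t$ and $\xi$ come from $\cO_C$.
\end{proof}

\subsection{Cohomology on perfectoid test rings}

\begin{notation}\label{Setting}
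Until the end of the proof of Theorem~\ref{Approximation}, $X$ is a smooth projective $\cO_C$-scheme of relative dimension $d$ and $E$ is a line bundle on $X$. Fix a very ample line bundle $L$ such that $L\otimes E^{-1}$ is ample, and sections $\sigma_0,\dots,\sigma_N$ of $L$ that embed $X$ in $\PP^N$. Let $U_\alpha$ be the affine open on which $\sigma_\alpha$ is invertible. For a nonempty subset $\tau\subseteq\{0,\dots,N\}$, put $U_\tau=\bigcap_{\alpha\in\tau}U_\alpha$.

Let $Y\to X$ be an affine morphism with $Y$ flat over $\cO_C$. We write $Y_\tau$ for the preimage of $U_\tau$. For a line bundle $M$ on $X$, we put
\[
\mathcal K(Y,M)=R\Gamma(\widehat Y,M\otimes\cO_{\widehat Y,\perfd}).
\]
\end{notation}

\begin{construction}
A \emph{test ring} over $Y$ is a $p$-torsion-free perfectoid ring $S$ together with a morphism $\Spec S\to Y$ that factors through some $Y_\tau$. For a functor $G$ from test rings to $\cD(\Z)$, put
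\[
R\Gamma_{\pf}(Y,G)=\lim_\tau\ \lim_{S\in\cP(\cO(Y_\tau))}G(S).
\]
We call $G$ \emph{negative} if it takes values in $\cD^{\geq0}$ and $R\Gamma_{\pf}(Y,G)\in\cD^{\geq d}$.
\end{construction}

\begin{lemma}\label{Formalism}
Let $Y$ and $M$ be as in Notation~\ref{Setting}.
\begin{enumerate}
\item Negative functors are closed under extensions, filtered colimits, and the shifts $[-a]$ with $a\geq0$.
\item $\mathcal K(Y,M)\cong R\Gamma_{\pf}(Y,S\mapsto M_S)$.
\item Let $Y'\to Y$ be affine and flat. Suppose given flat affine $S$-schemes $T_S$, compatible with base change of test rings, and bijections $T_S(S)\cong\Hom_Y(\Spec S,Y')$ that are natural in $S$. Then
\[
\mathcal K(Y',M)\cong R\Gamma_{\pf}\bigl(Y,S\mapsto M_S\otimes_S\cO(T_S)_{\perfd}\bigr),
\]
compatibly with the maps from $\mathcal K(Y,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{CechNerve}, $R\Gamma_{\pf}$ is a finite limit of totalizations. So it is exact and commutes with filtered colimits of functors with values in $\cD^{\geq0}$. This gives (1). Part (2) follows from the last assertion of that lemma and Zariski descent.

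For (3), take the right Kan extension of $S'\mapsto M_{S'}$ along the forgetful functor $\cP(\cO(Y'_\tau))\to\cP(\cO(Y_\tau))$. This does not change the limit. The value of the Kan extension at $S$ is the limit of $M_{S'}$ over all $p$-torsion-free perfectoid $S$-algebras $S'$ equipped with a $Y$-morphism $\Spec S'\to Y'$. By assumption this category is $\cP(\cO(T_S))$. By Lemma~\ref{CechNerve}, the value is $M_S\otimes_S\cO(T_S)_{\perfd}$.
\end{proof}

\begin{definition}
An $X$-scheme $Y$ is \emph{admissible} if it is affine and of finite type over $X$, it is flat over $\cO_C$, and $\mathcal K(Y,M)/p\in\cD^{\geq d}$ for every anti-ample line bundle $M$ on $X$. The last condition says that $S\mapsto M_S/p$ is negative.
\end{definition}

\begin{lemma}\label{Start}
The scheme $X$ is admissible.
\end{lemma}

\begin{proof}
Let $M$ be anti-ample. By Serre duality and Serre vanishing on $X_{\overline k}$, for $j\gg0$ and all $a$ the perfect complex $R\Gamma(X,M^{p^j}\otimes\Omega^a_{X/\cO_C})$ becomes concentrated in degree $d$ after base change to $\overline k$. It is therefore a finite free module placed in degree $d$. Now apply Lemma~\ref{Filtration} with $S=\cO_C$ and $\cQ=M$.
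\end{proof}

\subsection{Adjoining approximate roots}

\begin{construction}\label{Roots}
Let $Y$ be admissible. Let $q$ be a power of $p$ and put $\varpi=p^{1/q}$. Let $A$ be an ample line bundle on $X$ such that $A\otimes E^{-1}$ is ample. Let $s_1,\dots,s_r\in H^0(Y,A^q)$ be sections that generate $A^q$ on $Y$. We define $Y'$ to be the $Y$-scheme that classifies sections $y_i$ of $A$ and $z_i$ of $A^q$ satisfying
\[
y_i^q=s_i+pz_i\qquad(1\leq i\leq r).
\]
It is affine and of finite type over $Y$. It is flat over $Y$ because the equations are monic in the $y_i$.
\end{construction}

\begin{construction}\label{Torsor}
Let $S$ be a test ring over $Y$. By Proposition~\ref{Facts}(3), there are $a_i\in A_S$, unique modulo $\varpi$, with $a_i^q\equiv s_i$ modulo $p$. Put
\[
\cV_S=\{(\lambda,y)\in S\oplus A_S^{\oplus r}\mid y_i\equiv\lambda a_i \bmod\varpi\text{ for all }i\}.
\]
This module does not depend on the choice of $a=(a_i)$. It is the direct sum of $S\cdot(1,a)$ and $\varpi A_S^{\oplus r}$. Hence it is free of rank $r+1$, and its formation commutes with base change of test rings.

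Let $P_S$ be the projective space of lines in $\cV_S$. The coordinate $\lambda$ is a section of $\cO_{P_S}(1)$. Let $D_S$ be its zero locus, and put $T_S=P_S\setminus D_S$.
\end{construction}

\begin{lemma}\label{Geometry}
The following hold functorially in the test ring $S$.
\begin{enumerate}
\item $T_S$ is a torsor under the vector bundle $A_S^{\oplus r}$, and $T_S(S)\cong\Hom_Y(\Spec S,Y')$.
\item $D_S\cong\PP^{r-1}_S$, and $\cO(D_S)|_{D_S}\cong A_S^{-1}\otimes\cO_{\PP^{r-1}}(1)$.
\item There are a section $\iota\colon\Spec S\to P_S$ and a trivialization of $\iota^*\cO(1)$ under which $\iota^*\lambda=\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\lambda$ is $\varpi A_S^{\oplus r}\cong A_S^{\oplus r}$, and $T_S$ is the affine subspace $\lambda=1$ of $\cV_S$. This proves (2) and the first half of (1). Since $S$ is $p$-torsion-free, a $Y$-morphism $\Spec S\to Y'$ is the same as a tuple $y$ with $y_i^q\equiv s_i$ modulo $p$. This congruence is equivalent to $y_i\equiv a_i$ modulo $\varpi$, which finishes (1).

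For (3), consider the canonical vector
\[
w=(\varpi,0)=\varpi\cdot(1,a)-(0,\varpi a)\in\cV_S.
\]
The $a_i$ generate $A_S$, because the $s_i$ generate $A_S^q$ and $p$ lies in the Jacobson radical of $S$. So the component of $w$ in $\varpi A_S^{\oplus r}$ is unimodular, and $w$ spans a direct summand of $\cV_S$. This line defines $\iota$. Evaluation at $w$ trivializes $\iota^*\cO(1)$, and $\lambda(w)=\varpi$.
\end{proof}

The next proposition is the key estimate.

\begin{proposition}\label{Step}
In Construction~\ref{Roots}, the following hold.
\begin{enumerate}
\item $Y'$ is admissible.
\item For $i\leq d+1$, the kernel of $H^i_p(\mathcal K(Y,E))\to H^i_p(\mathcal K(Y',E))$ is killed by $p^{1/q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
All functors below are defined on test rings over $Y$. By Lemma~\ref{Geometry}(1), we may compute $\mathcal K(Y',-)$ by Lemma~\ref{Formalism}(3).

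(1): Let $M$ be anti-ample. We must show that $S\mapsto M_S\otimes\cO(T_S)_{\perfd}/p$ is negative. By Lemmas~\ref{Filtration} and~\ref{Formalism}(1), it suffices to treat the functors
\[
S\mapsto M_S^{p^j}\otimes\Gamma(T_S,\Omega^a_{T_S/S})/p.
\]
Since $T_S$ is a torsor under $A_S^{\oplus r}$, its cotangent bundle is $(A_S^{-1})^{\oplus r}$, and the filtration of $\cO(T_S)$ by degree has graded pieces $\operatorname{Sym}^n((A_S^{-1})^{\oplus r})$. So the functor has an exhaustive increasing filtration whose graded pieces are finite sums of functors $S\mapsto(M^{p^j}\otimes A^{-n})_S/p$ with $n\geq0$. These are negative because $Y$ is admissible.

(2): Put
\[
G(S)=R\Gamma\bigl(\widehat P_S,E_S\otimes\cO(D_S)\otimes\cO_{\widehat P_S,\perfd}\bigr).
\]
Multiplication by $\lambda$ and restriction to $T_S$ factor the structure map as
\[
E_S\xrightarrow{\ \alpha\ }G(S)\xrightarrow{\ \beta\ }E_S\otimes\cO(T_S)_{\perfd}.
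\]
By Lemma~\ref{Geometry}(3), pullback along $\iota$ is a natural map $G(S)\to E_S$ whose composite with $\alpha$ is multiplication by $\varpi$. Hence $\varpi$ kills the kernel of $H^i_pR\Gamma_{\pf}(Y,\alpha)$ for every $i$.

We claim that $\operatorname{cone}(\beta)/p$ is negative. Granting this, $H^i_pR\Gamma_{\pf}(Y,\operatorname{cone}(\beta))$ vanishes for $i\leq d$. Then $H^i_pR\Gamma_{\pf}(Y,\beta)$ is injective for $i\leq d+1$, and (2) follows.

To prove the claim, write $P$ and $D$ for the reductions of $P_S$ and $D_S$ modulo $p$. By quasi-coherence, $\beta/p$ is induced by the map of flat sheaves $E\otimes\cO_P(D)\to E\otimes\cO_P(\infty D)$. By Lemma~\ref{Filtration}, it suffices to show that
\[
S\mapsto R\Gamma\bigl(P,E^{p^j}\otimes\Omega^a_P\otimes\cO_P(\infty D)/\cO_P(p^jD)\bigr)
\]
is negative for all $j,a\geq0$. Filter by the order $n>p^j$ of the pole along $D$, and use the exact sequences
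\[
0\to\Omega^{a-1}_D\otimes\cO((n-1)D)|_D\to\Omega^a_P(nD)|_D\to\Omega^a_D\otimes\cO(nD)|_D\to0.
\]
By Lemma~\ref{Geometry}(2), we are reduced to the functors
\[
S\mapsto(E^{p^j}\otimes A^{-n})_S/p\ \otimes_{\F_p}R\Gamma\bigl(\PP^{r-1}_{\F_p},\Omega^b(n)\bigr),\qquad n\geq p^j.
\]
The second factor is a fixed finite complex of vector spaces in nonnegative degrees. The line bundle $E^{p^j}\otimes A^{-n}$ is the inverse of $(A\otimes E^{-1})^{p^j}\otimes A^{n-p^j}$, so it is anti-ample. These functors are therefore negative, because $Y$ is admissible.
\end{proof}

\subsection{Construction of the perfectoid cover}

\begin{theorem}\label{Approximation}
Keep Notation~\ref{Setting} and let $\varepsilon\in\Z[1/p]_{>0}$. There is an affine morphism $Y\to X$ such that $Y$ is flat over $\cO_C$, the completion $\widehat Y$ is perfectoid, and the kernel of
\[
H^i_p(\widehat X,E\otimes\cO_{\widehat X,\perfd})\to H^i_p(Y,E)
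\]
is killed by $p^\varepsilon$ for all $i\leq d+1$.
\end{theorem}

\begin{proof}
Choose powers $q_0,q_1,\ldots$ of $p$, each at least $p$, with $\sum_n1/q_n\leq\varepsilon$. We define admissible schemes $Y^{(n)}$ inductively, starting from $Y^{(0)}=X$ (Lemma~\ref{Start}).

Given $Y^{(n)}$, choose for each $\alpha$ finitely many generators $h$ of the $\cO_C$-algebra $\cO(Y^{(n)}_\alpha)$. For a sufficiently large $m\geq1$, all the sections $\sigma_\alpha^{mq_n}h$ extend to sections of $L^{mq_n}$ on $Y^{(n)}$. Let $s_1,\dots,s_r$ consist of these extensions together with the sections $\sigma_\alpha^{mq_n}$. They generate $L^{mq_n}$. Let $Y^{(n+1)}$ be the result of Construction~\ref{Roots} with $A=L^m$ and $q=q_n$. It is admissible by Proposition~\ref{Step}(1).

If $s_i$ extends $\sigma_\alpha^{mq_n}h$, then $h\equiv(y_i/\sigma_\alpha^m)^{q_n}$ modulo $p$ on $Y^{(n+1)}_\alpha$. Hence every element of $\cO(Y^{(n)}_\alpha)/p$ becomes a $p$-th power in $\cO(Y^{(n+1)}_\alpha)/p$. Let $\cA$ be the quasi-coherent $\cO_X$-algebra $\colim_n\cO_{Y^{(n)}}$. It is $p$-torsion-free, and Frobenius is surjective on $\cA/p$. For each affine open $U\subseteq X$, the ring $S_U=\cA(U)_{\perfd}$ is thus perfectoid and $p$-torsion-free, by Proposition~\ref{Facts}(2) and Lemma~\ref{TorsionFree}.

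We now algebraize these rings. Completed localizations of perfectoid rings are perfectoid, so the universal property of $S_U$ shows that $U\mapsto S_U/p^l$ is a quasi-coherent sheaf for every $l$. Hence so is $U\mapsto S_U[1/p]/S_U$, and
\[
\cB(U)=\ker\bigl(\cA(U)[1/p]\to S_U[1/p]/S_U\bigr)
\]
defines a quasi-coherent subalgebra of $\cA[1/p]$ containing $\cA$. The map $\cB(U)/p^l\to S_U/p^l$ is injective by construction, and it is surjective by Proposition~\ref{Facts}(2). So $Y=\Spec_X\cB$ is flat over $\cO_C$ and has perfectoid completion.

By Proposition~\ref{Facts}(1), the map $\colim_n\cO(Y^{(n)}_\tau)_{\perfd}\to S_{U_\tau}$ is an isomorphism modulo $p$ for every $\tau$. Therefore
\[
H^i_p(Y,E)\cong\colim_nH^i_p\bigl(\mathcal K(Y^{(n)},E)\bigr).
\]
A class in $H^i_p(\mathcal K(X,E))$ that dies on $Y$ dies on some $Y^{(n)}$. For $i\leq d+1$, it is then killed by $p^{1/q_0+\dots+1/q_{n-1}}$, by Proposition~\ref{Step}(2).
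\end{proof}

\begin{corollary}\label{Criterion}
Let $X$ be a smooth projective $V$-scheme of relative dimension $d$, and let $\mathfrak X$ be the completion of $X_{\cO_C}$. Suppose that there is an $\cO_{\mathfrak X}$-linear map $\phi\colon\cO_{\mathfrak X,\perfd}\to\cO_{\mathfrak X}$ whose restriction to $\cO_{\mathfrak X}$ is multiplication by an element $c\in\cO_C$ with $v(c)<1/e$. Then $X$ is perfectoid split.
\end{corollary}

\begin{proof}
Choose $\varepsilon$ with $v(c)+\varepsilon<1/e$. Let $Y\to X_{\cO_C}$ be given by Theorem~\ref{Approximation} for $E=\omega$. The morphism $Y\to X$ is affine. By Lemma~\ref{Duality}, it suffices to show that $H^{d+1}_p(X,\omega)\to H^{d+1}_p(Y,\omega)$ is injective.

Otherwise its kernel contains a class $\eta$ with annihilator $\pi V$. By flat base change, the image of $\eta$ in $H^{d+1}_p(\mathfrak X,\omega)$ has annihilator $\pi\cO_C$. The class $p^\varepsilon\eta$ dies in $H^{d+1}_p(\mathfrak X,\omega\otimes\cO_{\mathfrak X,\perfd})$. Applying $\phi$ gives $cp^\varepsilon\in\pi\cO_C$, contrary to the choice of $\varepsilon$.
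\end{proof}

\section{Splitting of smooth projective schemes}\label{SectionSplitting}

\begin{notation}\label{SettingSplitting}
In this section, $X$ is a liftable smooth projective $V$-scheme of relative dimension $d$ with $1\leq d<p$, and $\mathfrak X$ is the completion of $X_{\cO_C}$. Put $f=\zeta_p-1$, so that $v(f)=1/(p-1)$. Let $\nu$ be the projection from the pro-\'etale site of the generic fiber of $\mathfrak X$ to the Zariski site of $\mathfrak X$. As in \cite[\S8]{BMS18}, put
\[
\widetilde\Omega=L\eta_fR\nu_*\widehat\cO^+.
\]
\end{notation}

If $e=1$, then $X$ is always liftable, by base change along $W(k)\to A_{\inf}$. A curve is liftable for every $e$, since the obstruction lies in a second coherent cohomology group. Products of liftable schemes are liftable.

\begin{proposition}[{\cite[\S8]{BMS18}, \cite[Theorem~4.1]{Min21}}]\label{Decomposition}
The unit $\cO_{\mathfrak X}\to\widetilde\Omega$ has a retraction $\rho$ in the derived category of $\cO_{\mathfrak X}$-modules.
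\end{proposition}

\begin{proof}
We recall the argument. The complex $\widetilde\Omega$ is a commutative algebra whose cohomology ring is the exterior algebra on $\Omega^1_{\mathfrak X/\cO_C}$, once the Breuil--Kisin twist is trivialized. A lift to $A_{\inf}/\xi^2$ splits $\tau^{\leq1}\widetilde\Omega$; see \cite[Theorem~8.3, Remark~8.4, Proposition~8.15]{BMS18}. Since $d!$ is invertible, antisymmetrization as in \cite{DI87} extends the splitting to an isomorphism $\bigoplus_a\Omega^a_{\mathfrak X/\cO_C}[-a]\cong\widetilde\Omega$, whose component for $a=0$ is the unit.
\end{proof}

\begin{proposition}\label{Retraction}
There is an $\cO_{\mathfrak X}$-linear map $\phi\colon\cO_{\mathfrak X,\perfd}\to\cO_{\mathfrak X}$ that restricts to multiplication by $f^d$ on $\cO_{\mathfrak X}$. It factors through the kernel $\mathcal I$ of $\cO_{\mathfrak X}\to\cO_{X_{\overline k}}$.
\end{proposition}

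\begin{proof}
For $\cC\in\cD^{\leq d}(\cO_{\mathfrak X})$ there is a natural map $b\colon\cC\to L\eta_f\cC$, given by multiplication by $f^d$ on an $f$-torsion-free representative in degrees at most $d$ \cite[Lemma~6.9]{BMS18}. For $\cC=\cO_{\mathfrak X}$, it is multiplication by $f^d$ on $\cO_{\mathfrak X}$.

The values of $\widehat\cO^+$ on affinoid perfectoid objects are perfectoid rings, so there is a natural map $\cO_{\mathfrak X,\perfd}\to R\nu_*\widehat\cO^+$. Its source lies in $\cD^{\leq d}$, by Lemma~\ref{Filtration} and the derived Nakayama lemma on affine opens. We define $\phi$ as the composite
\[
\cO_{\mathfrak X,\perfd}\xrightarrow{\ b\ }L\eta_f\cO_{\mathfrak X,\perfd}\to\widetilde\Omega\xrightarrow{\ \rho\ }\cO_{\mathfrak X}.
\]
The first assertion follows from the naturality of $b$.

We next show that $\phi$ is locally divisible by $f^d$. Let $\mathfrak U\subseteq\mathfrak X$ be an affine open that is \'etale over a formal torus. Let $\cO_\infty$ be the $\cO_{\mathfrak U}$-algebra obtained by adjoining all $p$-power roots of the coordinates and completing. The continuous cochains of $\Z_p(1)^d$ with values in $\cO_\infty$ form a cosimplicial perfectoid $\cO_{\mathfrak U}$-algebra. So on $\mathfrak U$ the map $\cO_{\mathfrak X,\perfd}\to R\nu_*\widehat\cO^+$ factors through the complex $\cC=R\Gamma_{\mathrm{cont}}(\Z_p(1)^d,\cO_\infty)$, which lies in $\cD^{\leq d}$. Separating integral from nonintegral exponents gives
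\[
\cC\cong\bigoplus_{a=0}^d\cO_{\mathfrak U}^{\oplus\binom da}[-a]\ \oplus\ \cC',\qquad L\eta_f\cC'=0,
\]
as in the proof of \cite[Proposition~8.9]{BMS18}. By naturality, $\phi|_{\mathfrak U}$ factors through the composite
\[
\cC\xrightarrow{\ b\ }L\eta_f\cC\to\widetilde\Omega|_{\mathfrak U}\xrightarrow{\ \rho\ }\cO_{\mathfrak U}.
\]
This composite vanishes on $\cC'$. It vanishes on the summands with $a>0$, because $H^a(\mathfrak U,\cO_{\mathfrak U})=0$. On the summand with $a=0$ it is $f^d$. Hence $\phi|_{\mathfrak U}$ is divisible by $f^d\in\m$.

The composite $\cO_{\mathfrak X,\perfd}\to\cO_{\mathfrak X}\to\cO_{X_{\overline k}}$ is adjoint to a map
\[
\cO_{\mathfrak X,\perfd}\otimes^L_{\cO_C}\overline k\to\cO_{X_{\overline k}}.
\]
By Proposition~\ref{Facts}(1), the source is the perfection of $\cO_{X_{\overline k}}$. So this is a map of sheaves. It vanishes locally, hence it vanishes, and $\phi$ lifts to $\mathcal I$.
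\end{proof}

\begin{theorem}\label{Splitting}
Let $X$ be a liftable smooth projective $V$-scheme of relative dimension $d\geq1$. If $ed\leq p-2$, then $X$ is perfectoid split. If $ed\leq p-1$, then $X$ is lim-perfectoid split.
\end{theorem}

\begin{proof}
In both cases $d<p$, so Proposition~\ref{Retraction} applies. If $ed\leq p-2$, then $v(f^d)=d/(p-1)<1/e$, and Corollary~\ref{Criterion} shows that $X$ is perfectoid split.

Suppose that $ed\leq p-1$. Then $0<v(f^d)\leq v(\pi)$, so $f^d$ lies in $\m$ but not in $\pi\m$. The $V$-module $\m$ is torsion-free and $\pi$-adically complete. It is therefore the completed free module on any lift of a basis of $\m/\pi\m$, and there is a $V$-linear map $\ell\colon\m\to V$ with $\ell(f^d)=1$. We have $\mathcal I=\cO_{\widehat X}\mathbin{\widehat\otimes}_V\m$ as sheaves on $\widehat X$. Omitting pushforwards along $\mathfrak X\to\widehat X$, the composite
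\[
\cO_{\widehat X,\perfd}\to\cO_{\mathfrak X,\perfd}\xrightarrow{\ \phi\ }\mathcal I\xrightarrow{1\otimes\ell}\cO_{\widehat X}
\]
restricts to the identity on $\cO_{\widehat X}$.
\end{proof}

\begin{remark}\label{NoConverse}
If a section ring of $X$ is perfectoid pure, then $X$ is perfectoid split \cite{IY26b}. The converse fails. Let $X\subseteq\PP^{d+1}_{W(k)}$ be a smooth hypersurface of degree at least $d+3$, with $1\leq d\leq p-2$. Then $X$ is perfectoid split by Theorem~\ref{Splitting}. The cone over its generic fiber has positive $a$-invariant and so is not Du Bois. Perfectoid pure local rings essentially of finite type over $W(k)$ are Du Bois after inverting $p$ \cite{BMP24}. Hence the homogeneous coordinate ring of $X$ is not perfectoid pure at its homogeneous maximal ideal.
\end{remark}

\section{Splitting of products of curves}\label{SectionCurves}

A perfectoid cover of a $V$-scheme need not be defined over $\cO_C$. To rule out all covers, we work with the absolute prismatization.

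\subsection{Frobenius on the Hodge--Tate stack}

For a smooth $V$-scheme $Z$ of relative dimension $n$, let $Z^{\prism}$ be the prismatization of $\widehat Z$ and let $Z^{\HT}\subseteq Z^{\prism}$ be its Hodge--Tate divisor. Both are functorial in $Z$. We use the following facts from \cite{BL22}. For (H2), see in particular \cite[Proposition~5.12, Example~9.6]{BL22} and \cite[\S6]{AHLB23}.

\begin{enumerate}
\item[(H1)] The Breuil--Kisin prism gives a flat cover $\Spf W(k)[[u]]\to(\Spec V)^{\prism}$, on which the Hodge--Tate divisor is $\Spf V$, with $u\mapsto\pi$. Smooth morphisms induce flat morphisms of prismatizations, compatibly with the Hodge--Tate divisors.
\item[(H2)] The morphism $Z^{\HT}\to\widehat Z$ is a gerbe. Locally on $Z$ it is the classifying stack of $(\GG_a^\sharp)^n\rtimes G_\pi$, where $G_\pi$ is a closed subgroup of $\GG_a^\sharp\rtimes\GG_m^\sharp$ and $\sharp$ denotes the divided power hull of the identity. Derived pushforward along this gerbe preserves perfect complexes.
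\item[(H3)] For a perfectoid ring $S$, a morphism $\Spf S\to\widehat Z$ induces a morphism $\Spf W(S^\flat)\to Z^{\prism}$, naturally in $S$. It pulls $Z^{\HT}$ back to $\Spf S$.
\end{enumerate}

\begin{construction}
Let $J$ be the ideal of the closed substack $Z^{\HT}\otimes_Vk$ of $Z^{\prism}\otimes\F_p$. By (H1), it is an invertible ideal, generated by $u$ after base change to $k[[u]]$. Let $Z^{[m]}$ be the closed substack defined by $J^m$. The Eisenstein polynomial of $\pi$ is $u^e$ modulo $p$, so
\[
Z^{[m]}=Z^{\HT}\otimes_VV/\pi^m\qquad\text{for }m\leq e.
\]
For $m\leq p$, the absolute Frobenius induces a morphism $F\colon Z^{[m]}\to Z^{[1]}$.

For a line bundle $N$ on $Z_k$ and $a\in\Z$, let $N\tw a$ be the line bundle $N\otimes(J/J^2)^{\otimes a}$ on $Z^{[1]}$. The line bundle $\cL=F^*(N\tw a)$ on $Z^{[p]}$ satisfies
\begin{equation}\label{Graded}
J^p\cL=0,\qquad J^b\cL/J^{b+1}\cL\cong N^p\tw{pa+b}\quad(0\leq b\leq p-1).
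\end{equation}
\end{construction}

\begin{lemma}\label{Inertia}
For $m\leq\min(e,p)$, the morphism $F\colon Z^{[m]}\to Z^{[1]}$ factors through the scheme $Z\otimes_VV/\pi^m$. Moreover, $\cO\tw p$ is trivial.
\end{lemma}

\begin{proof}
In characteristic $p$, an element $x$ of a divided power ideal satisfies $x^p=p!\,\gamma_p(x)=0$. By (H2), the relative Frobenius of the inertia groups of $Z^{[m]}$ is therefore trivial. So $F$ is trivial on automorphism groups, and it descends along the gerbe $Z^{[m]}\to Z\otimes_VV/\pi^m$. For $Z=\Spec V$ and $m=1$, this shows that $\cO\tw p=F^*\cO\tw1$ is pulled back from $\Spec k$, hence trivial. The case of general $Z$ follows by pullback.
\end{proof}

\begin{lemma}\label{Divisibility}
Let $Z$ be a smooth projective curve of genus at least two over $V$, and put $b=\min(e,p)$. Let $n\geq1$, let $a\in\Z$, and let $\cL=F^*(\omega^n\tw a)$ on $Z^{[p]}$. For every $x\in H^1(Z^{[1]},\omega^n\tw a)$, the class $F^*x\in H^1(Z^{[p]},\cL)$ lifts to $H^1(Z^{[p]},J^b\cL)$.
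\end{lemma}

\begin{proof}
We must show that $F^*x$ vanishes on $Z^{[b]}$. By Lemma~\ref{Inertia}, this restriction is pulled back from $H^1(Z\otimes_VV/\pi^b,\cM)$ for a line bundle $\cM$. The pullback of $\cM|_{Z_k}$ to $Z^{[1]}$ is $\omega^{pn}\tw{pa}\cong\omega^{pn}\tw0$. Pullback along a gerbe is fully faithful, so $\cM|_{Z_k}\cong\omega^{pn}$. Since $pn\geq2$ and the genus is at least two, $H^1(Z_k,\omega^{pn})=0$. Filtering by powers of $\pi$ gives $H^1(Z\otimes_VV/\pi^b,\cM)=0$.
\end{proof}

\subsection{Divisibility of the fundamental class}

\begin{notation}
Let $X=X_1\times_V\dots\times_VX_d$, where $d\geq1$ and each $X_i$ is a smooth projective curve of genus at least two. Choose generators $\eta_i$ of $H^1(X_{i,k},\omega)$. Their external product $\eta$ generates $H^d(X_k,\omega)$. Let $x_{i,0}\in H^1(X_i^{[1]},\omega\tw0)$ and $x_0\in H^d(X^{[1]},\omega\tw0)$ be the pullbacks of $\eta_i$ and $\eta$. Omitting pullbacks along the projections, we have $x_0=x_{1,0}\cup\dots\cup x_{d,0}$.
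\end{notation}

\begin{proposition}\label{NotLim}
If $ed\geq p$, then $\eta$ maps to zero in $H^d(\widehat X,\omega\otimes\cO_{\widehat X,\perfd}\otimes^L_Vk)$.
\end{proposition}

\begin{proof}
Put $b=\min(e,p)$, so that $bd\geq p$. By Lemma~\ref{Divisibility}, each $F^*x_{i,0}$ lifts to a class with coefficients in $J^bF^*(\omega\tw0)$. Since $J^{bd}=0$ on $X^{[p]}$, their cup product $F^*x_0$ is zero.

Regard $\cM=\omega\tw0$ as a perfect complex on $X^{\prism}\otimes\F_p$. Its derived pullback by Frobenius is the line bundle $F^*\cM$ on $X^{[p]}$. For a perfectoid ring $S$ over an affine open of $X$, let $\cM(S)$ be the derived pullback of $\cM$ to $S^\flat$ along (H3). Then $\cM(S)\cong\omega_S\otimes_V^Lk$. Frobenius is a natural automorphism of $S^\flat$, so it induces a natural isomorphism $\cM(S)\cong(F^*\cM)(S)$. Taking the limit over all $S$ and over a finite affine cover of $X$ gives maps
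\[
H^d(X^{[1]},\cM)\xrightarrow{F^*}H^d(X^{[p]},F^*\cM)\to H^d(\widehat X,\omega\otimes\cO_{\widehat X,\perfd}\otimes^L_Vk).
\]
Their composite sends $x_0$ to the image of $\eta$, which is therefore zero.
\end{proof}

\begin{proposition}\label{NotSplit}
Suppose that $ed=p-1$. Let $Y\to X$ be an affine morphism such that $\widehat Y$ is perfectoid. Then $\eta$ maps to zero in $H^d(Y_k,\omega)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Dividing Frobenius repeatedly.}
Put $a_0=0$ and $a_{j+1}=pa_j+e$, so that $da_j=p^j-1$. We define classes $x_{i,j}\in H^1(X_i^{[1]},\omega^{p^j}\tw{a_j})$ by induction on $j$. Given $x_{i,j}$, put $\cL_i=F^*(\omega^{p^j}\tw{a_j})$ on $X_i^{[p]}$. By Lemma~\ref{Divisibility}, $F^*x_{i,j}$ lifts to a class $\widetilde x_i\in H^1(X_i^{[p]},J^e\cL_i)$. Using \eqref{Graded}, we let $x_{i,j+1}$ be the image of $\widetilde x_i$ in the cohomology of $J^e\cL_i/J^{e+1}\cL_i$. Put
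\[
x_j=x_{1,j}\cup\dots\cup x_{d,j}\in H^d\bigl(X^{[1]},\omega^{p^j}\tw{p^j-1}\bigr).
\]
Let $\cL=\bigotimes_i\cL_i$ on $X^{[p]}$. Since $ed=p-1$ and $J^p\cL=0$, the multiplication map $\bigotimes_iJ^e\cL_i\to\cL$ factors as
\[
\bigotimes_iJ^e\cL_i\to\bigotimes_i\bigl(J^e\cL_i/J^{e+1}\cL_i\bigr)\cong J^{p-1}\cL\subseteq\cL.
\]
It follows that $F^*x_j$ is the image of $x_{j+1}$ under $J^{p-1}\cL\subseteq\cL$.

\emph{Step 2: Vanishing descends from $x_{j+1}$ to $x_j$.}
By (H3), the tilt of $\widehat Y$ maps to $X^{\prism}\otimes\F_p$. Let $Y^{[m]}$ be the closed subscheme of the tilt cut out by $J^m$, and let $g_m\colon Y^{[m]}\to X^{[m]}$ be the induced morphism. Then $Y^{[1]}=Y_k$. Since the tilt is perfect, $F\colon Y^{[p]}\to Y^{[1]}$ is an isomorphism.

Suppose that $g_1^*x_{j+1}=0$. By Step 1, $F^*g_1^*x_j=g_p^*F^*x_j=0$, and hence $g_1^*x_j=0$. The image of $\eta$ on $Y_k$ is $g_1^*x_0$. So it suffices to show that $g_1^*x_j=0$ for one $j$.

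\emph{Step 3: Vanishing for large $j$.}
The bundle $\omega$ is ample, so $R=\bigoplus_{n\geq0}H^0(X_k,\omega^n)$ is a finitely generated $k$-algebra. Consider the map of graded $R$-modules
\[
g_1^*\colon\bigoplus_{n\geq0}H^d\bigl(X^{[1]},\omega^n\tw{-1}\bigr)\to\bigoplus_{n\geq0}H^d\bigl(Y_k,\omega^n\otimes g_1^*\cO\tw{-1}\bigr).
\]
By (H2), the derived pushforward of $\cO\tw{-1}$ to $X_k$ is bounded with coherent cohomology. Hence the source is a finitely generated $R$-module.

For a homogeneous element $\sigma\in R_+$, the localization of the target at $\sigma$ is the $d$-th cohomology of a quasi-coherent sheaf on the locus in $Y_k$ where $\sigma$ is invertible. This locus is affine, because $Y\to X$ is affine. As $d\geq1$, the localization vanishes. So the image of $g_1^*$ is finitely generated and killed by a power of $R_+$, and it is zero in large degrees.

By Lemma~\ref{Inertia}, $\cO\tw{p^j-1}\cong\cO\tw{-1}$ for $j\geq1$. Thus $x_j$ is an element of degree $p^j$ of the source, and $g_1^*x_j=0$ for $j\gg0$.
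\end{proof}

\begin{theorem}\label{Curves}
Let $X$ be a product of $d\geq1$ smooth projective curves of genus at least two over $V$. Then $X$ is perfectoid split if and only if $ed\leq p-2$, and it is lim-perfectoid split if and only if $ed\leq p-1$.
\end{theorem}

\begin{proof}
The scheme $X$ is liftable, so the inequalities are sufficient by Theorem~\ref{Splitting}. A retraction remains a retraction after reducing modulo $\pi$, twisting by $\omega$ and taking cohomology, and $\eta\neq0$. Hence for $ed\geq p$, Proposition~\ref{NotLim} shows that $X$ is not lim-perfectoid split, and so not perfectoid split. For $ed=p-1$, Proposition~\ref{NotSplit} shows that $X$ is not perfectoid split.
\end{proof}

\begin{remark}\label{EpsilonNeeded}
Let $X$ be as in Theorem~\ref{Curves} with $ed=p-1$, and let $\mathfrak X$ be the completion of $X_{\cO_C}$. The retraction in the proof of Theorem~\ref{Splitting} factors through $\cO_{\mathfrak X,\perfd}$. So $H^{d+1}_p(X,\omega)$ injects into $H^{d+1}_p(\mathfrak X,\omega\otimes\cO_{\mathfrak X,\perfd})$. If Theorem~\ref{Approximation} held with $\varepsilon=0$, then Lemma~\ref{Duality} would make $X$ perfectoid split. The factor $p^\varepsilon$ therefore cannot be removed.
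\end{remark}

\end{document}
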